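\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newcommand{\Up}{\mathrm{Up}}
\newcommand{\RO}{\mathrm{RO}}
\newcommand{\Clop}{\mathrm{Clop}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Fork}{\mathbf{Fork}}
\newcommand{\Broom}{\mathbf{Broom}}
\newcommand{\Ctp}{\mathbf{Ctp}}
\newcommand{\Fu}{\mathcal{F}}
\newcommand{\Gl}{\mathcal{G}}
\newcommand{\tree}[1]{\langle #1 \rangle}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Regular completions via duality]{Regular completions in varieties of \\ lattices and Heyting algebras \\ via duality}
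\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the varieties of lattices, and the varieties of Heyting algebras, in which every algebra can be embedded in a complete one with all existing joins and meets preserved. For lattices, these are only the trivial variety and the variety of all lattices. In fact, there is a countable distributive lattice for which no such completion satisfies any non-trivial lattice identity.

\noindent For Heyting algebras, the answer consists of two infinite chains of varieties and four further varieties. It includes the variety of G\"odel algebras. It excludes the variety generated by the four-element chain and the variety defined by the weak excluded middle. The completions are built on the dual Esakia space.
\end{abstract}

\maketitle

\section{Introduction}

One usually asks two things of a completion of a lattice:\footnote{All lattices in this paper have a least and a greatest element, and homomorphisms preserve them.} that it satisfy the identities of the lattice, and that it respect the joins and meets which the lattice already has. The standard constructions favour one demand over the other. The canonical extension \cite{GH} retains many identities, but no essentially infinite join. The completion of Bruns and Lakser \cite{BL} and its finitary form, the distributive envelope of Gehrke and van Gool \cite{GvG}, are always distributive, but retain only the \emph{admissible} joins, those over which finite meets distribute. The MacNeille completion is \emph{regular}, meaning that it retains all joins and meets, but it rarely retains identities. Both demands are needed for the algebraic semantics of predicate logics, where the identities are the axioms and the infinite joins and meets are the quantifiers \cite{RS}. The aim of this paper is to decide, for every variety of lattices and every variety of Heyting algebras, whether any construction at all can meet both.

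This question has a long history, for which we refer to Harding's survey \cite{Hsurvey}. Funayama \cite{Fun} found a distributive lattice whose MacNeille completion is not modular (see \cite{AC} for a recent related example). Crawley \cite{Cra} found one that has no modular regular completion of any kind. Harding \cite{H93} proved that no non-trivial proper variety of lattices is closed under MacNeille completions. Harding and Bezhanishvili \cite{HB} proved the same for Heyting algebras, with the exception of Boolean algebras. These two theorems do not settle our question, since Harding \cite{H08} later constructed regular completions inside the variety generated by the three-element Heyting algebra. The hyper-MacNeille completion \cite{CGT,HL} stays within many more varieties, but its regularity requires a further hypothesis on the algebra. To our knowledge, no classification was available for either lattices or Heyting algebras, not even for finitely generated varieties of Heyting algebras.

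We give both classifications. After the preliminaries in Section~\ref{sec:prelim}, we show in Section~\ref{sec:lattices} that non-admissible joins and meets can be used to encode an arbitrary lattice in a distributive one, in such a way that every regular completion recovers it. Hence no non-trivial proper variety of lattices admits regular completions (Corollary~\ref{cor:lattices}). In a Heyting algebra all joins are admissible, and the obstructions are of a different kind. We find two of them in Section~\ref{sec:obstructions}, and show that they leave only an explicit list of varieties. In Sections~\ref{sec:full} and~\ref{sec:completion} we use Esakia duality to construct regular completions in every variety on that list (Theorem~\ref{thm:main}). As a consequence, the least predicate extensions of the corresponding intermediate logics are strongly complete with respect to complete Heyting algebras.

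\section{Completions and duality}\label{sec:prelim}

In this section we fix our terminology and collect the known facts that we will use.

\begin{dfn}
An embedding $A \to C$ of lattices, or of Heyting algebras, is \emph{regular} if it preserves every join and every meet that exists in $A$. It is a \emph{regular completion} if, in addition, $C$ is complete, and a \emph{regular $\sigma$-completion} if $C$ has all countable joins and meets. A variety $\V$ \emph{admits regular completions} if every member of $\V$ has a regular completion in $\V$.
\end{dfn}

The MacNeille completion shows that the varieties of all lattices, of all Heyting algebras and of Boolean algebras admit regular completions \cite{Hsurvey}.

We identify a Heyting algebra with the algebra of clopen upsets of its Esakia space $X$. A clopen downset of $X$ will be called a \emph{patch}. Complementation is an anti-isomorphism between the algebra and its lattice of patches. The following facts are standard \cite{Esa}.
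\begin{itemize}
\item If $W$ is clopen, then so is $\dn W$. Implication is given by $U \to U' = X \setminus \dn(U \setminus U')$. Intersection with a fixed upset of $X$ is a homomorphism.
\item If $F$ is closed, then so are $\up F$ and $\dn F$. Between a closed upset and an open set containing it there is a clopen upset, and likewise for downsets. In particular, every open downset is a union of patches.
\item If $E$ is a patch, then the set $\max E$ of its maximal points is closed, and $E = \dn \max E$.
\end{itemize}

\begin{lem}\label{lem:patch}
Let $E$ be a patch.
\begin{enumerate}
\item If $\eta$ is clopen in $\max E$, then $\dn\eta$ is a patch.
\item If $E$ is the join of a family $(E_i)$ in the lattice of patches, then $\max E \subseteq \overline{\bigcup_i E_i}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Choose a clopen $W$ with $W \cap \max E = \eta$. The clopen set $U := E \setminus \dn(E \setminus W)$ satisfies $\eta \subseteq U \subseteq \dn\eta$, so $\dn\eta = \dn U$.

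(ii) Let $F := \overline{\bigcup_i E_i} \subseteq E$. If $t \in \max E \setminus F$, then $t \notin \dn F$. Some patch then contains $F$ and omits $t$, so $E$ is not the least upper bound.
\end{proof}

For a poset $P$, we write $\Up(P)$ for the Heyting algebra of its upsets. We call a finite poset $P$ a \emph{$\V$-poset} if $\Up(P) \in \V$. A \emph{p-morphism} is a map $f$ with $f[\up p] = \up f(p)$ for all $p$. Upsets and p-morphic images of $\V$-posets are $\V$-posets. A locally finite variety $\V$ is determined by its rooted $\V$-posets, and if all finite trees are $\V$-posets, then $\V$ is the variety of all Heyting algebras \cite{CZ}. The variety of \emph{G\"odel algebras}, defined by $(x \to y) \vee (y \to x) = 1$, is locally finite, and its dual spaces are those in which every $\up p$ is a chain \cite{Horn1,Horn2}.

Finally, recall that a space is \emph{extremally disconnected} if closures of open sets are open, or equivalently, if interiors of closed sets are closed. We will use the following two classical theorems.

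\begin{thm}\label{thm:GS}
Let $Z$ be a complete Boolean algebra.
\begin{enumerate}
\item {\rm (Gleason \cite{Gle})} Every continuous map from a compact Hausdorff space onto the Stone space of $Z$ has a continuous section.
\item {\rm (Sikorski \cite{Sik})} Every homomorphism from a subalgebra of a Boolean algebra $B$ into $Z$ extends to $B$.
\end{enumerate}
\end{thm}

\section{Regular completions of lattices}\label{sec:lattices}

In this section we associate to each lattice $K$ a distributive lattice $D(K)$ such that $K$ can be recovered from any regular completion of $D(K)$.

Let $\kappa := |K| + \aleph_0$ and $X := Y := K \times \kappa$, and let $\alpha : X \to K$ and $\beta : Y \to K$ be the first projections. As in the representations of lattices by polarities \cite{Urq}, \cite[Section~4]{GvG}, we work with the set
\[ \Omega := \{(x,y) \in X \times Y \mid \alpha(x) \nleq \beta(y)\}. \]
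For $S \subseteq X$ and $T \subseteq Y$, put
\[ r(S) := \{(x,y) \in \Omega \mid x \in S\}, \qquad c(T) := \{(x,y) \in \Omega \mid y \notin T\}. \]
We omit the braces around singletons. Note that
\begin{equation}\label{eq:rc}
r(x) \subseteq c(y) \iff \alpha(x) \leq \beta(y).
\end{equation}
A \emph{cover} is a triple $\gamma = (x,k,l) \in X \times K \times K$ with $\alpha(x) \leq k \vee l$. There are $\kappa$ covers, so we may choose pairwise disjoint countably infinite sets $N_\gamma \subseteq \kappa$, one for each cover. Put $J_\gamma := \{k,l\} \times N_\gamma \subseteq X$. A \emph{cocover} is a triple $\delta = (y,k,l)$ with $k \wedge l \leq \beta(y)$, and we choose sets $J_\delta := \{k,l\} \times N_\delta \subseteq Y$ in the same way.

\begin{dfn}
The lattice $D(K)$ is the sublattice of the power set of $\Omega$ generated by the sets
\[ r(x), \qquad r(\{x\} \cup J_{(x,k,l)}), \qquad c(y), \qquad c(\{y\} \cup J_{(y,k,l)}), \]
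where $x \in X$, $y \in Y$, $(x,k,l)$ is a cover, and $(y,k,l)$ is a cocover.
\end{dfn}

\begin{lem}\label{lem:joins}
For every cover $\gamma = (x,k,l)$ and every cocover $\delta = (y,k,l)$, we have in $D(K)$
\[ r(\{x\} \cup J_\gamma) = \bigvee_{x' \in J_\gamma} r(x'), \qquad c(\{y\} \cup J_\delta) = \bigwedge_{y' \in J_\delta} c(y'). \]
\end{lem}
\begin{proof}
For the first equality, we need to show that any $U \in D(K)$ which contains $r(J_\gamma)$ also contains $r(x)$. Every element of $D(K)$ is a finite intersection of finite unions of generators, so we may assume that $U$ is a finite union of generators.

Let $(x,z) \in r(x)$. Since $\alpha(x) \leq k \vee l$ and $\alpha(x) \nleq \beta(z)$, one of $k$ and $l$ is not below $\beta(z)$. Hence $(x',z) \in \Omega$ for infinitely many $x' \in J_\gamma$. All these points lie in $U$, so a single generator $G \subseteq U$ contains infinitely many of them. If $G = c(T)$, then $z \notin T$, so $(x,z) \in G$. If $G = r(S)$, then $S \cap J_\gamma$ is infinite. The sets $J_{\gamma'}$ are pairwise disjoint, so $S = \{x\} \cup J_\gamma$, and again $(x,z) \in G$.

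Taking complements in $\Omega$ and exchanging $X$ with $Y$ turns the construction for $K$ into the construction for its order dual. This gives the second equality.
\end{proof}

\begin{thm}\label{thm:lattices}
Let $K$ be a lattice and let $C$ be a regular completion of the distributive lattice $D(K)$. Then $K$ is a homomorphic image of a sublattice of $C$. If $K$ is countable, then so is $D(K)$, and it suffices that $C$ be a regular $\sigma$-completion.
\end{thm}
\begin{proof}
For $k \in K$, define in $C$
\[ u_k := \bigvee \{r(x) \mid \alpha(x) \leq k\}, \qquad v_k := \bigwedge \{c(y) \mid k \leq \beta(y)\}. \]
These are countable joins and meets if $K$ is countable. Both depend monotonically on $k$, and $u_0 = 0$, $v_1 = 1$. By \eqref{eq:rc}, we have $u_k \leq v_l$ if, and only if, $k \leq l$. Thus the intervals $[u_k,v_k]$ are non-empty and pairwise disjoint.

If $\alpha(x) \leq k \vee l$, then $\gamma = (x,k,l)$ is a cover. By Lemma~\ref{lem:joins} and regularity, $r(x) \leq \bigvee_{x' \in J_\gamma} r(x') \leq u_k \vee u_l$ holds in $C$. Therefore $u_{k \vee l} = u_k \vee u_l$, and dually $v_{k \wedge l} = v_k \wedge v_l$. For $a \in [u_k,v_k]$ and $b \in [u_l,v_l]$ we now get
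\[ u_{k \vee l} \leq a \vee b \leq v_{k \vee l}, \qquad u_{k \wedge l} \leq a \wedge b \leq v_{k \wedge l}. \]
So the union of the intervals is a sublattice of $C$, and sending $[u_k,v_k]$ to $k$ defines a homomorphism onto $K$.
\end{proof}

\begin{cor}\label{cor:lattices}
There is a countable distributive lattice each of whose regular $\sigma$-completions contains the free lattice on countably many generators. The only varieties of lattices which admit regular completions are the trivial variety and the variety of all lattices.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:lattices} with $K$ free on countably many generators. Any homomorphism onto $K$ has a section, so $K$ embeds in $C$. The second statement follows because every non-trivial variety of lattices contains all distributive lattices.
\end{proof}

\begin{rem}
We compare Theorem~\ref{thm:lattices} with the theorem of Harding \cite{H93}, which embeds $K$ in the MacNeille completion of a distributive lattice. In an arbitrary regular completion, the join of the lower half of a cut need not equal the meet of its upper half. This is why we represent the elements of $K$ by intervals. Note also that the joins in Lemma~\ref{lem:joins} are in general not admissible, since $r(x)$ is disjoint from $r(x')$ for $x' \neq x$. This cannot be avoided: if all existing joins of a lattice are admissible, then the completion of \cite{BL} is both regular and distributive.
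\end{rem}

\section{Obstructions for Heyting algebras}\label{sec:obstructions}

In this section we introduce the varieties of Heyting algebras which occur in the classification, and we prove that no others admit regular completions.

An element $d$ of a Heyting algebra is \emph{dense} if $\neg d = 0$. Consider the following conditions, in which $d$ and $e$ range over dense elements and $1 \leq k < \omega$:
\begin{align*}
&(d \to e) \vee (e \to d) = 1, \tag{lin}\\
&\neg x \vee (\neg x \to d) = 1, \tag{top}\\
&x \vee (x \to d) = 1, \tag{dep}\\
&\neg x_0 \vee \dots \vee \neg x_k = 1 \quad \text{whenever $x_0, \dots, x_k$ are pairwise disjoint.} \tag{wid$_k$}
\end{align*}
Each of these can be written as an identity: substitute $y \vee \neg y$ and $z \vee \neg z$ for $d$ and $e$, and $x_i \wedge \bigwedge_{j \neq i} \neg x_j$ for $x_i$. We let (wid$_\omega$) be the empty condition.

\begin{dfn}
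For $1 \leq k \leq \omega$, we define the following varieties of Heyting algebras:
\begin{itemize}
\item $\Ctp$ is defined by (lin);
\item $\Broom_k$ is defined by (lin), (top) and (wid$_k$);
\item $\Fork_k$ is defined by (dep) and (wid$_k$).
\end{itemize}
\end{dfn}

The names refer to the caterpillars, brooms and forks which generate these varieties. The next lemma explains the conditions dually, and shows that $\Fork_k \subseteq \Broom_k \subseteq \Ctp$.

\begin{lem}\label{lem:dual}
Let $A$ be a Heyting algebra with Esakia space $X$, and put $M := \max X$ and $N := X \setminus M$. Then $A$ satisfies
\begin{enumerate}
\item {\rm (lin)} if, and only if, $N \cap \up p$ is a chain for every $p \in X$;
\item {\rm (top)} if, and only if, comparable points of $N$ lie below the same points of $M$;
\item {\rm (dep)} if, and only if, $N$ is an antichain;
\item {\rm (wid$_k$)}, for finite $k$, if, and only if, every point lies below at most $k$ points of $M$.
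\end{enumerate}
\end{lem}
\begin{proof}
For $u \in A$ we have $\neg u = X \setminus \dn(u \cap M)$. Every clopen $\zeta \subseteq M$ is of the form $u \cap M$, namely for $u = u_\zeta := X \setminus \dn(M \setminus \zeta)$. Thus the dense elements are the clopen upsets containing $M$, and the negated elements are the sets $X \setminus \dn\zeta$.

(i) A point $p$ lies outside $(d \to e) \vee (e \to d)$ exactly when there are $q \in d \setminus e$ and $q' \in e \setminus d$ above $p$. Such points are incomparable and lie in $N$. Conversely, given incomparable $q,q' \in N \cap \up p$, choose $d \supseteq M \cup \up q$ omitting $q'$, and $e \supseteq M \cup \up q'$ omitting $q$.

(ii), (iii) Every point of $N$ lies outside some dense element. Hence $u \vee (u \to d) = 1$ holds for all dense $d$ if, and only if, $u \cap N$ is a downset. Letting $u$ range over the sets $X \setminus \dn\zeta$ gives (ii), because the sets $M \cap \up p$ are closed. Letting $u$ range over all clopen upsets gives (iii).

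(iv) A point outside $\neg x_0 \vee \dots \vee \neg x_k$ lies below a point of $x_i \cap M$ for each $i$. Conversely, given $k+1$ points of $M$ above $p$, separate them by disjoint clopen sets $\zeta_i \subseteq M$ and take $x_i := u_{\zeta_i}$.
\end{proof}

In particular, $\Broom_1$ is the variety of G\"odel algebras, and $\Fork_1$ is the variety generated by the three-element chain.

\begin{lem}\label{lem:locfin}
The variety $\Ctp$ is locally finite.
\end{lem}
\begin{proof}
Let $A \in \Ctp$ be generated by $g_1,\dots,g_n$, and put $d := \bigwedge_i (g_i \vee \neg g_i)$, a dense element. The homomorphic image $[0,d]$ of $A$ is generated by the complemented elements $g_i \wedge d$, so it is finite. Hence $R := \{d \to a \mid a \in A\}$ is finite, as $d \to a = d \to (a \wedge d)$. By (lin), the interval $[d,1]$ is a G\"odel algebra. Its subalgebra $G$ generated by the elements $g_i \vee d$ and $s \vee d$, for $s \in R$, is therefore finite. In any Heyting algebra,
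\[ a \to b = \big((a \vee d) \to (b \vee d)\big) \wedge \big(d \to (a \to b)\big). \]
It follows that $\{a \in A \mid a \vee d \in G\}$ is a subalgebra, and so it is all of $A$. Since $a$ is determined by $a \wedge d$ and $a \vee d$, the algebra $A$ is finite.
\end{proof}

We now turn to the obstructions. We write $\bullet$ for the one-point tree, and $\tree{S_1,\dots,S_k}$ for the tree obtained by placing a new root below the disjoint union of the trees $S_1,\dots,S_k$. For a rooted poset $S$, the upset $S^-$ is $S$ without its root. The following lemma allows us to recognize a tree inside a completion.

\begin{lem}\label{lem:root}
Let $A \to C$ be a regular $\sigma$-completion of a Heyting algebra, and let $S_1,\dots,S_k$ be finite trees. Let $e_{i,n}$, for $1 \leq i \leq k$ and $n$ in a non-empty countable set $I_i$, be pairwise disjoint elements of $A$ with $[0,e_{i,n}]_A \cong \Up(S_i)$. Let $e^-_{i,n}$ be the element which corresponds to $S_i^-$. Suppose that
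\begin{enumerate}
\item the join $b$ of all $e_{i,n}$ exists in $A$, and $b \neq 1$;
\item for each $i$ and each $w \in C$, if $w \wedge e_{i,n} \leq e^-_{i,n}$ for all $n \in I_i$, then $w \leq b$.
\end{enumerate}
Then $\Up(\tree{S_1,\dots,S_k})$ embeds in $C$.
\end{lem}
\begin{proof}
The element $b$ is also the join of the $e_{i,n}$ in $C$. Since $C$ has countable joins and these are admissible, $w \mapsto (w \wedge e_{i,n})_{i,n}$ is an isomorphism from $[0,b]_C$ onto $\prod_{i,n}[0,e_{i,n}]_C$. Let $F$ be the disjoint union of the $S_i$. For $U \in \Up(F)$, let $f(U) \leq b$ be the element whose $(i,n)$-component corresponds to $U \cap S_i$. Then $f : \Up(F) \to [0,b]_C$ is an embedding of Heyting algebras. Sending the whole tree to $1$ extends $f$ to a lattice embedding of $\Up(\tree{S_1,\dots,S_k})$ in $C$.

The only implications left to check are $W := U \to U'$ for upsets $U \nsubseteq U'$ of $F$. Here $W$ is the same whether computed in $F$ or in the tree, and it omits the root of some $S_i$. Let $w := f(U) \to f(U')$, computed in $C$. Then $w \wedge b = f(W)$, so $w \wedge e_{i,n} \leq e^-_{i,n}$ for all $n$. By (ii), $w \leq b$, and hence $w = f(W)$.
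\end{proof}

In the next two lemmas, $\V$ is a variety of Heyting algebras in which every countable member has a regular $\sigma$-completion.

\begin{lem}[Grafting]\label{lem:graft}
Let $Q$ be a rooted $\V$-poset whose root has upper covers $z_1,\dots,z_k$, where $k \geq 1$. For each $i$, let the tree $S_i$ be a $\V$-poset, and let $p_i : S_i \to \up z_i$ be a surjective p-morphism which sends only the root to $z_i$. Then $\tree{S_1,\dots,S_k}$ is a $\V$-poset.
\end{lem}
\begin{proof}
Let $A$ consist of the tuples $(U,(U_{i,n})_{i,n})$ in $\Up(Q) \times \prod_i \Up(S_i)^\omega$ such that $U_{i,n} = p_i^{-1}(U)$ for all but finitely many pairs $(i,n)$. Each $p_i^{-1}$ is a homomorphism, so $A$ is a countable subalgebra, and $A \in \V$. Let $C \in \V$ be a regular $\sigma$-completion of $A$. For $U \in \Up(Q)$, write $\widetilde{U}$ for the tuple with first coordinate $U$ in which $U_{i,n} = p_i^{-1}(U)$ holds without exception. Let $e_{i,n} \in A$ be $S_i$ in coordinate $(i,n)$ and empty elsewhere.

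We check the conditions of Lemma~\ref{lem:root}. The first coordinate of an upper bound of all $e_{i,n}$ must contain $\bigcup_i p_i[S_i] = Q^-$. So their join is $b := \widetilde{Q^-} \neq 1$. Now fix $i$, and let $a := \widetilde{U}$ for $U := Q^- \setminus \{z_i\}$. The $(j,n)$-coordinate of $a$ is $S_i^-$ if $j = i$, and $S_j$ otherwise. Computing coordinatewise, we find $b \to a = a$. If $w \in C$ satisfies $w \wedge e_{i,n} \leq e^-_{i,n}$ for all $n$, then $w \wedge e_{j,n} \leq a$ for all $j$ and $n$. As $b$ is the join of the $e_{j,n}$ in $C$, we get $w \wedge b \leq a$. Thus $w \leq b \to a = a \leq b$.
\end{proof}

\begin{exa}
Take for both $Q$ and $S_1$ the three-point chain, and let $p_1$ identify its two upper points. The algebra $A$ above then lies in the variety generated by the four-element chain, but every regular completion of $A$ contains the five-element chain as a subalgebra. So the result of \cite{H08} does not extend to the next finite chain.
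\end{exa}

Grafting uses only the preservation of joins. The second obstruction also uses meets.

\begin{lem}[Contracting a comb]\label{lem:comb}
Let $S$ and $S'$ be finite trees, and put $T_0 := S'$ and $T_{m+1} := \tree{S,T_m}$. If all $T_m$ are $\V$-posets, then so is $\tree{S,\dots,S,S'}$, with any number $k \geq 1$ of copies of $S$.
\end{lem}
\begin{proof}
Let $P$ be the poset consisting of a chain $x_0 < x_1 < \cdots$, for each $n$ a copy $e_n$ of $S$ placed above $x_n$, and one copy $e'$ of $S'$ placed above the whole chain. Let $A$ be the set of upsets $U$ of $P$ for which $U \cap e_n$, viewed as a subset of $S$, is eventually constant. Identifying $x_n$ with $x_m$ and $e_n$ with $e_m$, for all $n \geq m$, gives a p-morphism from $P$ onto $T_{m+1}$. The corresponding copies of $\Up(T_{m+1})$ form an increasing chain of subalgebras of $\Up(P)$ with union $A$. So $A$ is a countable member of $\V$, and has a regular $\sigma$-completion $C \in \V$.

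We apply Lemma~\ref{lem:root} to $k+1$ families: the elements $e_n$, sorted by the residue of $n$ modulo $k$, and the single element $e'$. Their join is their union $b := P \setminus \{x_0,x_1,\dots\}$, and $b \neq 1$. If $w \wedge e' \leq (e')^-$, then $w \leq e' \to (e')^- \leq b$. If $w \wedge e_n \leq e_n^-$, then
\[ w \leq e_n \to e_n^- \leq P \setminus \{x_0,\dots,x_n\}. \]
Any infinitely many of the sets on the right have meet $b$ in $A$, and hence in $C$. So condition (ii) also holds for each residue class.
\end{proof}

These two lemmas suffice to rule out all varieties not on our list.

\begin{prop}\label{prop:necessary}
Let $\V$ be a variety of Heyting algebras in which every countable member has a regular $\sigma$-completion. Then $\V$ is the trivial variety, the variety of Boolean algebras, $\Fork_k$ or $\Broom_k$ for some $1 \leq k \leq \omega$, $\Ctp$, or the variety of all Heyting algebras.
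\end{prop}
\begin{proof}
Suppose first that (lin) fails for dense elements $d,e$ of some member of $\V$. Put $p := d \to e$ and $q := e \to d$, so that $p \vee q \neq 1$. Since $e \leq p$ and $d \leq q$, the element $p \wedge q$ is dense, $p \to q = q$, and $q \to p = p$. Hence $\{0,\, p \wedge q,\, p,\, q,\, p \vee q,\, 1\}$ is a six-element subalgebra. Its dual is the diamond $Q$, which has a root, two incomparable points $z_1,z_2$, and a top.

Any tree with more than one point maps onto the two-point chain $\up z_i$ by a p-morphism which sends only the root to $z_i$. So, by Lemma~\ref{lem:graft}, the trees with more than one point which are $\V$-posets are closed under $(S,S') \mapsto \tree{S,S'}$. By Lemma~\ref{lem:comb}, they are then closed under $S \mapsto \tree{S,\dots,S}$, with any number $k \geq 2$ of copies. They include $J_0 := \tree{\bullet}$, and hence all trees $J_{n+1} := \tree{J_n,\dots,J_n}$. By induction on $n$, every tree in which chains have at most $n+1$ points, and points have at most $k$ upper covers, is a p-morphic image of $J_n$. Thus all finite trees are $\V$-posets, and $\V$ is the variety of all Heyting algebras.

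Now suppose that $\V \subseteq \Ctp$. By Lemma~\ref{lem:locfin}, it is enough to identify the rooted $\V$-posets. By Lemma~\ref{lem:dual}, the non-maximal points of a rooted $\Ctp$-poset form a chain $x_1 < \dots < x_h$. We write $\mu_j$ for the set of maximal points above $x_j$.

Assume that $\mu_j \neq \mu_{j+1}$ for some $j$ in some rooted $\V$-poset. Then $\up x_j$ maps p-morphically onto $Q := \tree{\bullet,\tree{\bullet}}$, the fibres being $\{x_j\}$, $\mu_j \setminus \mu_{j+1}$, $\{x_{j+1},\dots,x_h\}$ and $\mu_{j+1}$. It follows that $\tree{\bullet,S}$ is a $\V$-poset whenever the tree $S$ is. For $S \neq \bullet$ this is Lemma~\ref{lem:graft}, and $\tree{\bullet,\bullet}$ is a p-morphic image of $Q$. By Lemma~\ref{lem:comb}, the caterpillars $C_0 := \bullet$ and $C_{h+1} := \tree{\bullet,\dots,\bullet,C_h}$, with $k$ copies of $\bullet$, are all $\V$-posets. A rooted $\Ctp$-poset with $h$ non-maximal and at most $k$ maximal points is a p-morphic image of $C_h$: send the $j$th non-maximal point to $x_j$, and map the maximal points covering it onto $\mu_j$. Hence $\V = \Ctp$.

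In the remaining case, every rooted $\V$-poset other than $\bullet$ is a broom $B_{h,j}$, that is, a chain of $h \geq 1$ points below an antichain of $j \geq 1$ points. If no broom occurs, then $\V$ is trivial or is the variety of Boolean algebras. Otherwise, let $k \leq \omega$ be the supremum of the numbers $j$ that occur. Passing to upsets and p-morphic images, we see that $B_{1,j}$ is a $\V$-poset for every finite $j \leq k$. If only $h = 1$ occurs, then $\V = \Fork_k$ by Lemma~\ref{lem:dual}. If not, then the three-point chain $B_{2,1}$ is a $\V$-poset. Using it as $Q$ in Lemma~\ref{lem:graft}, we obtain $B_{h+1,j} = \tree{B_{h,j}}$ from $B_{h,j}$. Hence $\V = \Broom_k$, again by Lemma~\ref{lem:dual}.
\end{proof}

\section{Full downsets}\label{sec:full}

In this section and the next, we construct regular completions in the varieties $\Fork_k$, $\Broom_k$ and $\Ctp$. Here we deal with the non-maximal points of the dual space. We first enlarge the algebra so that certain subspaces become extremally disconnected, and then obtain a complete G\"odel algebra from the non-maximal points.

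Throughout, $A \in \Ctp$ has Esakia space $X$, and $M := \max X$ and $N := X \setminus M$. Let $E \subseteq N$ be a patch. By Lemma~\ref{lem:dual}, each $p \in E$ lies below a unique point $\rho_E(p)$ of $\max E$. We have $\rho_E^{-1}(\eta) = \dn\eta$ for $\eta \subseteq \max E$, so $\rho_E$ is continuous by Lemma~\ref{lem:patch}(i). The following definition is suggested by Lemma~\ref{lem:patch}(ii).

\begin{dfn}
An open downset $O \subseteq N$ is \emph{full} if every patch $E \subseteq N$ with $\max E \subseteq \overline{O}$ is contained in $O$. We write $\Fu$ for the set of full downsets, ordered by inclusion.
\end{dfn}

For any patch $E$, the set $E \cap N$ is full. The largest open downset contained in an intersection of full sets is again full. Thus $\Fu$ is a complete lattice in which finite meets are intersections, and each open downset $G \subseteq N$ is contained in a least full set $G^*$. For $O$ full and $E \subseteq N$ a patch, Lemma~\ref{lem:patch}(i) gives
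\begin{equation}\label{eq:trace}
O \cap \max E = \text{the interior of } \overline{O} \cap \max E \text{ in } \max E.
\end{equation}
The next lemma is our main tool. It says that the property of being upward closed in a patch survives, up to closure, the passage from $G$ to $G^*$.

\begin{lem}\label{lem:sat}
Let $G \subseteq N$ be an open downset, and let $E \subseteq N$ be a patch such that $G \cap E$ is an upset of $E$. Then $\rho_E[G^* \cap E] \subseteq \overline{G^* \cap \max E}$.
\end{lem}
\begin{proof}
The set $F := (X \setminus E) \cup \rho_E^{-1}\big(\overline{G^* \cap \max E}\big)$ is closed, and it contains $G$ by assumption. Let $H$ be the largest open downset contained in $G^* \cap F$. Then $G \subseteq H$. We show that $H$ is full, so that $G^* \subseteq H \subseteq F$, as required.

Let $E' \subseteq N$ be a patch with $\max E' \subseteq \overline{H}$. Then $E' \subseteq G^*$ and $\max E' \subseteq F$. For $p \in E \cap E'$, the points $t := \rho_E(p)$ and $t' := \rho_{E'}(p)$ are comparable. If $t \leq t'$, then $t \in E' \subseteq G^*$, so $p \in F$. If $t' \leq t$, then $t' \in E \cap F$ and $\rho_E(t') = t$, so again $p \in F$. Hence $E' \subseteq G^* \cap F$, and therefore $E' \subseteq H$.
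\end{proof}

We will enlarge $A$ by a transfinite sequence of small extensions. Let $\mathrm{B}(A)$ denote the free Boolean extension of the distributive lattice $A$.

\begin{dfn}
An extension $A \subseteq A'$ of Heyting algebras is \emph{close} if
\begin{enumerate}
\item every non-zero element of $\mathrm{B}(A')$ lies above a non-zero element of $\mathrm{B}(A)$;
\item whenever $a \in A$, $c \in A'$ and $c \nleq a$, there is $b \in A$ with $b \nleq a$ and $b \leq c \vee a$.
\end{enumerate}
\end{dfn}

\begin{lem}\label{lem:close}
Close extensions are regular. Every member of a variety $\V$ has a close extension in $\V$ which itself has no proper close extension in $\V$.
\end{lem}
\begin{proof}
Let $A \subseteq A'$ be close. Suppose that $a = \bigvee S$ in $A$, and that $c \in A'$ is an upper bound of $S$ with $a \nleq c$. By (i), there are $b,b' \in A$ with $0 \neq b - b' \leq a - c$ in $\mathrm{B}(A')$. Each $s \in S$ is disjoint from $b - b'$, so $s \leq b \to b'$. Hence $a \leq b \to b'$. Thus $a$ is disjoint from $b - b'$, a contradiction. Next, suppose that $a = \bigwedge S$ in $A$, and that $c \in A'$ is a lower bound of $S$ with $c \nleq a$. The element $b$ given by (ii) is a lower bound of $S$ in $A$ which is not below $a$, again a contradiction.

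Both conditions are preserved under composition of extensions and under unions of chains. By (i), an element of $\mathrm{B}(A')$ is determined by the elements of $\mathrm{B}(A)$ below it, so $|A'| \leq 2^{|\mathrm{B}(A)|}$. Therefore the process of taking proper close extensions in $\V$, with unions at limit stages, must stop.
\end{proof}

\begin{prop}\label{prop:ed}
Let $A \in \V \subseteq \Ctp$, and suppose that $A$ has no proper close extension in $\V$. Then $\max E_0$ is extremally disconnected for every patch $E_0 \subseteq N$.
\end{prop}
\begin{proof}
Let $\xi$ be open in $\max E_0$. Put $O_1 := (\rho_{E_0}^{-1}(\xi))^*$, which is contained in $E_0$, and let $O_2$ be the largest open downset contained in $E_0 \setminus O_1$. We will show that the closures $K_1$ of $O_1$ and $K_2$ of $O_2$ are disjoint, by separating them in a close extension.

\smallskip
\emph{Step 1. For every patch $E \subseteq E_0$, the set $O_1 \cup O_2$ meets $\max E$ in a dense set, and}
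\begin{equation}\label{eq:good}
\rho_E[O_i \cap E] \subseteq \overline{O_i \cap \max E} \qquad (i = 1,2).
\end{equation}
For $i = 1$, \eqref{eq:good} is Lemma~\ref{lem:sat}. Let $F := \overline{O_1 \cap \max E}$. If $\eta$ is clopen in $\max E$ and misses $F$, then the patch $\dn\eta$ misses $O_1$, and so lies in $O_2$. Thus $\max E \setminus F \subseteq O_2$, which proves the denseness. Now let $p \in O_2 \cap E$. If $\rho_E(p)$ were not in the closure of $\max E \setminus F$, it would be in the interior of $F$ in $\max E$, and hence in $O_1$ by \eqref{eq:trace}. This would give $p \in O_1$, which is false. So \eqref{eq:good} holds for $i = 2$.

\smallskip
\emph{Step 2. The sets $K_1$ and $K_2$ are upsets of $E_0$ which cover $E_0$.} Let $W \subseteq E_0$ be non-empty and clopen, and put $E := \dn W$, so that $\max E \subseteq W$. By Step 1, $W$ meets $O_1 \cup O_2$. Hence $K_1 \cup K_2 = E_0$. If $W$ misses $K_i$, then by \eqref{eq:good} the clopen set $E$ misses $O_i$, and therefore misses $K_i$. Hence $E_0 \setminus K_i$ is a downset.

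\smallskip
It follows that $X_i := (X \setminus E_0) \cup K_i$ is an upset of $X$. Put
\[ A' := \{(U_1 \cap X_1,\, U_2 \cap X_2) \mid U_1,U_2 \in A,\ U_1 \setminus E_0 = U_2 \setminus E_0\}. \]
This is a subalgebra of a product of two homomorphic images of $A$, so $A' \in \V$. Since $X_1 \cup X_2 = X$, taking $U_1 = U_2$ embeds $A$ in $A'$. We view the elements of $A'$ as clopen subsets of the topological sum $X'$ of $X \setminus E_0$, $K_1$ and $K_2$. The embedding is then $\pi^{-1}$, where $\pi : X' \to X$ is the natural map. Note that $O_i$ is disjoint from $K_{3-i}$, so a point of $O_i$ has only one preimage under $\pi$.

\smallskip
\emph{Step 3. The extension $A \subseteq A'$ is close.} The map $\pi$ is a homeomorphism over the open set $(X \setminus E_0) \cup O_1 \cup O_2$, whose preimage is dense in $X'$. So every non-empty clopen subset of $X'$ contains $\pi^{-1}(W)$ for some non-empty clopen $W \subseteq X$. This proves condition (i).

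For (ii), let $c \in A'$ be given by $U_1$ and $U_2$, and let $a \in A$ with $c \nleq a$. The set $U := U_1 \setminus E_0$ belongs to $A$ and lies below $c$. If $U \nsubseteq a$, take $b := U$. Otherwise, $U_i \cap K_i \nsubseteq a$ for some $i$. Consider the patch $E := E_0 \setminus a$. The open set $U_i \cap E$ meets $K_i$, so it contains a point $p \in O_i$. Then $\rho_E(p) \in U_i$, so by \eqref{eq:good} there is $t \in U_i \cap O_i \cap \max E$. A point strictly above $t$ lies either in $E_0 \setminus E$ or in $U$, and in both cases it lies in $a$. Thus $\up t$ is contained in the open set $a \cup (U_i \cap O_i)$. Let $b$ be a clopen upset between these two sets. Then $t \in b \setminus a$ and $b \leq c \vee a$.

\smallskip
By assumption, $A' = A$. In particular, the element given by $U_1 = X$ and $U_2 = X \setminus E_0$ is of the form $\pi^{-1}(U)$, and this forces $K_1 \cap K_2 = \emptyset$. Clearly $\overline{\xi} \subseteq K_1$. If $\eta$ is clopen in $\max E_0$ and misses $\xi$, then the patch $\dn(\max E_0 \setminus \eta)$ is full and contains $\rho_{E_0}^{-1}(\xi)$. It therefore contains $O_1$, and so $\dn\eta \subseteq O_2$. Hence the closure of $\max E_0 \setminus \overline{\xi}$ lies in $K_2$ and misses $\overline{\xi}$. This means that $\overline{\xi}$ is open in $\max E_0$.
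\end{proof}

Once these subspaces are extremally disconnected, the full downsets are well behaved.

\begin{prop}\label{prop:godel}
Suppose that $\max E$ is extremally disconnected for every patch $E \subseteq N$. Then finite joins in $\Fu$ are unions, and the order dual of $\Fu$ is a complete G\"odel algebra. More precisely, for $O,O' \in \Fu$ there are disjoint full sets $H \subseteq O$ and $H' \subseteq O'$ with $O \subseteq O' \cup H$ and $O' \subseteq O \cup H'$.
\end{prop}
\begin{proof}
In this proof, $E$ ranges over patches contained in $N$. By \eqref{eq:trace} and the hypothesis, $O \cap \max E$ is clopen in $\max E$ for every full $O$.

Let $O$ and $O'$ be full, and suppose that $\max E \subseteq \overline{O} \cup \overline{O'}$. When two closed sets cover a space, the union of their interiors is dense. So the clopen set $(O \cup O') \cap \max E$ is dense in $\max E$, and therefore $E \subseteq O \cup O'$. Thus $O \cup O'$ is full.

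If $E \subseteq O \cup O_i$ for all members $O_i$ of a family in $\Fu$, then the patch $\dn(\max E \setminus O)$ lies in every $O_i$, so $E \subseteq O \cup \bigwedge_i O_i$. This proves
\begin{equation}\label{eq:coframe}
O \cup \bigwedge_i O_i = \bigwedge_i (O \cup O_i),
\end{equation}
so the order dual of $\Fu$ is a complete Heyting algebra.

It remains to prove the last assertion, which implies the G\"odel identity. The set $G := \dn(O \setminus O')$ is open, being the union of the patches $\dn(\max E \setminus O')$ for $E \subseteq O$. Put $H := G^*$ and $H' := O' \setminus H$. Then $O \setminus O' \subseteq H \subseteq O$, so we only need to show that $H' \in \Fu$.

Let $E \subseteq O'$. Suppose that $p \leq q \in E$ and $p \leq t \in O \setminus O'$. Then $q$ and $t$ are comparable, and $t \nleq q$, so $q \leq t$. Thus $G \cap E$ is an upset of $E$. Since $H \cap \max E$ is closed, Lemma~\ref{lem:sat} gives $\rho_E[H \cap E] \subseteq H$. Therefore
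\[ E \setminus H = \dn(\max E \setminus H) \qquad \text{for every } E \subseteq O'. \]
These sets are patches with union $H'$, so $H'$ is an open downset. If $\max E \subseteq \overline{H'}$, then $E \subseteq O'$ and $\max E$ misses the open set $H$. The displayed equality then gives $E \subseteq H'$.
\end{proof}

\section{Regular completions of Heyting algebras}\label{sec:completion}

In this section we attach the maximal points and finish the classification. We keep the notation of Section~\ref{sec:full}, and until Theorem~\ref{thm:main} we assume the hypothesis of Proposition~\ref{prop:godel}.

Let $\RO(M)$ be the complete Boolean algebra of regular open subsets of $M$, with complement $\eta^\perp$, and let $\Clop(M)$ be its subalgebra of clopen sets. Define
\begin{align*}
\tau_0 &: \Clop(M) \to \Fu, & \tau_0(\zeta) &:= N \cap \dn\zeta, \\
\lambda &: \Fu \to \RO(M), & \lambda(O) &:= \text{the interior of } \overline{O} \cap M \text{ in } M.
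\end{align*}
Both maps preserve finite joins. Let $Z$ be the set of complemented elements of $\Fu$. In a G\"odel algebra the complemented elements are exactly the regular ones, so $Z$ is a complete Boolean algebra by Proposition~\ref{prop:godel}.

\begin{lem}\label{lem:tau}
The map $\tau_0$ extends to a map $\tau : \RO(M) \to \Fu$ which preserves finite joins. If $A \in \Broom_k$, then $\tau$ can be chosen with values in $Z$, and, for finite $k$, so that $\tau(\eta_0) \cap \dots \cap \tau(\eta_k) = \emptyset$ whenever $\eta_0,\dots,\eta_k$ are pairwise disjoint.
\end{lem}
\begin{proof}
For the first statement we use the injectivity argument of \cite{BL}. Put
\[ \tau(\eta) := \bigwedge \{\tau_0(\zeta) \mid \eta \subseteq \zeta \in \Clop(M)\}. \]
This extends $\tau_0$. By \eqref{eq:coframe}, $\tau(\eta) \cup \tau(\eta')$ is the meet of the sets $\tau_0(\zeta \cup \zeta')$ with $\eta \subseteq \zeta$ and $\eta' \subseteq \zeta'$, and this is $\tau(\eta \vee \eta')$.

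Let $A \in \Broom_k$. By Lemma~\ref{lem:dual}(ii), $N \setminus \dn\zeta$ is a downset for each $\zeta \in \Clop(M)$. It is open and full because $\dn\zeta$ is clopen. So $\tau_0$ takes values in $Z$. For $k = \omega$, use the formula above with the meet computed in $Z$.

Let $k$ be finite, and let $\Sigma$ be the space of ultrafilters of $Z$. For $s \in \Sigma$, the sets $\zeta$ with $\tau_0(\zeta) \notin s$ form a proper ideal of $\Clop(M)$. So there is a non-empty closed $\mu(s) \subseteq M$ such that $\tau_0(\zeta) \in s$ exactly when $\zeta$ meets $\mu(s)$. By Lemma~\ref{lem:dual}(iv), the images under $\tau_0$ of $k+1$ pairwise disjoint clopen sets have empty intersection. Hence $\mu(s)$ has at most $k$ points. The closed set
\[ \{(s,m_1,\dots,m_k) \in \Sigma \times M^k \mid \forall \zeta \, (\tau_0(\zeta) \in s \iff \exists j \; m_j \in \zeta)\} \]
therefore projects onto $\Sigma$, and the projection has a continuous section by Theorem~\ref{thm:GS}(i). Under Stone duality, the section gives Boolean homomorphisms $h_1,\dots,h_k : \Clop(M) \to Z$ with $\tau_0(\zeta) = \bigcup_j h_j(\zeta)$. Extend each $h_j$ to $\RO(M)$ by Theorem~\ref{thm:GS}(ii), and put $\tau(\eta) := \bigcup_j h_j(\eta)$. The last property follows from the pigeonhole principle.
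\end{proof}

Fix $\tau$ as in the lemma. We define
\[ \Gl := \{(\eta,O) \in \RO(M) \times \Fu \mid \tau(\eta) \subseteq O \text{ and } \lambda(O) \subseteq \eta\}. \]
With only the first condition, this would be the familiar Artin gluing along $\tau$. The second condition is what makes the completion preserve meets.

The set $\Gl$ is closed under finite joins and arbitrary meets in $\RO(M) \times \Fu$. So its order dual, which we denote by $C$, is a complete Heyting algebra. We have $\overline{\tau(\eta)} \subseteq \dn\zeta$ for every clopen $\zeta \supseteq \eta$, so $\lambda(\tau(\eta)) \subseteq \eta$. Hence $\widehat{\eta} := (\eta,\tau(\eta))$ belongs to $\Gl$ for every $\eta \in \RO(M)$. For each patch $E$ of $X$, the pair $\iota(E) := (E \cap M, E \cap N)$ also belongs to $\Gl$.

\begin{prop}\label{prop:regular}
The map $a \mapsto \iota(X \setminus a)$ is a regular embedding of the Heyting algebra $A$ in $C$.
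\end{prop}
\begin{proof}
We work in the order of $\Gl$. Clearly, $\iota$ is a lattice embedding. We first show that, for a patch $E$ and $c = (\eta,O) \in \Gl$,
\begin{equation}\label{eq:key}
\max E \subseteq \overline{\eta} \cup \overline{O} \quad \Longrightarrow \quad \iota(E) \leq c.
\end{equation}
The clopen subset $\zeta := E \cap M$ of $M$ is covered by the closed sets $\overline{\eta}$ and $\overline{O} \cap M$. So $\zeta \subseteq \eta \vee \lambda(O) = \eta$, and hence $N \cap \dn\zeta = \tau(\zeta) \subseteq O$. The set $E' := \dn(\max E \setminus \dn\zeta)$ is a patch contained in $N$, and $\max E' \subseteq \overline{O}$. So $E' \subseteq O$, as $O$ is full. Since $E = \dn\zeta \cup E'$, this proves \eqref{eq:key}.

Suppose that $E$ is the join of patches $E_i$, and that $\iota(E_i) \leq c$ for all $i$. Then $\iota(E) \leq c$ by Lemma~\ref{lem:patch}(ii) and \eqref{eq:key}. So the meets of $A$ are preserved.

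Suppose that $\iota(E) \leq \iota(E') \vee c$, for patches $E$ and $E'$. Then $E \setminus E' \subseteq \overline{\eta} \cup O$. The maximal points of $\dn(E \setminus E')$ lie in $E \setminus E'$, so $\iota(\dn(E \setminus E')) \leq c$ by \eqref{eq:key}. So implication is preserved.

Finally, $(\eta,O)$ is the join of the elements $\iota(\dn\zeta)$, for clopen $\zeta \subseteq \eta$, and $\iota(E)$, for patches $E \subseteq O$. An order embedding with join-dense image preserves all existing meets. Applied to $\iota$, this says that the joins of $A$ are preserved.
\end{proof}

\begin{prop}\label{prop:variety}
The algebra $C$ lies in $\Ctp$. If $A$ lies in $\Broom_k$ or in $\Fork_k$, and $\tau$ is chosen accordingly, then $C$ lies in the same variety.
\end{prop}
\begin{proof}
We first compute negation in $C$. If the join in $\Gl$ of $(\eta,O)$ and $c$ is $(M,N)$, then $c \geq \widehat{\eta^\perp}$ in $\Gl$. Conversely, $\widehat{\eta} \vee \widehat{\eta^\perp} = (M,N)$. So $\neg(\eta,O) = \widehat{\eta^\perp}$, and the dense elements of $C$ are its elements of the form $(\emptyset,O)$. If $(\emptyset,O) \in \Gl$ and $H \subseteq O$ is full, then $(\emptyset,H) \in \Gl$.

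Let $d = (\emptyset,O')$ and $e = (\emptyset,O)$ be dense, and take $H$ and $H'$ as in Proposition~\ref{prop:godel}. In $C$, the elements $(\emptyset,H)$ and $(\emptyset,H')$ lie below $d \to e$ and $e \to d$ respectively, and their join is $1$. So (lin) holds.

Next, let $x = (\eta,O') \in C$ be such that $O'$ has a complement $O''$ in $\Fu$, and let $d = (\emptyset,O)$ be dense. In $C$, the element $(\emptyset,O \cap O'')$ lies below $x \to d$, and its join with $x$ is $1$. Thus $x \vee (x \to d) = 1$. If $\tau$ takes values in $Z$, this applies to all negated elements, so (top) holds. If $A$ satisfies (dep), then $N$ is an antichain, and the full sets are just the regular open subsets of $N$. Then $\Fu$ is Boolean, so (dep) holds in $C$.

Finally, let $k$ be finite and $A \in \Broom_k$. If the elements $x_i = (\eta_i,O_i)$, for $0 \leq i \leq k$, are pairwise disjoint in $C$, then the sets $\eta_i^\perp$ are pairwise disjoint. The join of the $\neg x_i$ in $C$ is $(\bigcap_i \eta_i^\perp, \bigcap_i \tau(\eta_i^\perp))$. By Lemma~\ref{lem:tau} this is $(\emptyset,\emptyset)$, the top of $C$. So (wid$_k$) holds.
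\end{proof}

We can now state the classification for Heyting algebras.

\begin{thm}\label{thm:main}
For a variety $\V$ of Heyting algebras, the following are equivalent:
\begin{enumerate}
\item $\V$ admits regular completions;
\item every countable member of $\V$ has a regular $\sigma$-completion in $\V$;
\item $\V$ is the trivial variety, the variety of Boolean algebras, $\Fork_k$ or $\Broom_k$ for some $1 \leq k \leq \omega$, $\Ctp$, or the variety of all Heyting algebras.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Proposition~\ref{prop:necessary}. Assume (iii). For the first two varieties and the last one, use the MacNeille completion. Otherwise $\V \subseteq \Ctp$. By Lemma~\ref{lem:close} and Proposition~\ref{prop:ed}, each member of $\V$ embeds regularly in a member of $\V$ which satisfies the hypothesis of Proposition~\ref{prop:godel}. The latter has a regular completion in $\V$, by Propositions~\ref{prop:regular} and~\ref{prop:variety}. A composite of regular embeddings is regular.
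\end{proof}

\begin{cor}
Every G\"odel algebra embeds regularly in a complete G\"odel algebra. The variety defined by $\neg x \vee \neg\neg x = 1$ does not admit regular completions. A finitely generated variety of Heyting algebras admits regular completions if, and only if, it does not contain the four-element chain.
\end{cor}
\begin{proof}
The G\"odel algebras form the variety $\Broom_1$. The second variety is proper and contains the algebra of upsets of the diamond, which fails (lin). Every variety in Theorem~\ref{thm:main}(iii) which contains the four-element chain contains all finite chains, and so is not finitely generated. Conversely, let $\V$ be finitely generated and omit the four-element chain. A finite rooted poset with a non-maximal point other than its root has an upset which maps p-morphically onto the three-point chain. So every rooted $\V$-poset is $\bullet$ or some $B_{1,j}$. Hence $\V$ is trivial, Boolean, or some $\Fork_k$.
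\end{proof}

The case of $\Fork_1$ recovers the existence theorem of \cite{H08}. We end with the application to logic. For an intermediate propositional logic $L$, let $\mathrm{Q}L$ be intuitionistic predicate logic extended by all substitution instances of theorems of $L$.

\begin{cor}\label{cor:predicate}
Let $L$ be the logic of a variety $\V$ listed in Theorem~\ref{thm:main}. If a sentence $\varphi$ is not derivable in $\mathrm{Q}L$ from a set of sentences $\Gamma$, then there is a structure with truth values in a complete member of $\V$ in which all sentences of $\Gamma$ have value $1$, and $\varphi$ does not.
\end{cor}
\begin{proof}
We follow the classical method of \cite{RS}. The algebra of formulas modulo provable equivalence from $\Gamma$ lies in $\V$. In it, the classes of $\exists x\,\psi$ and $\forall x\,\psi$ are the join and the meet of the classes of the instances $\psi(t)$. Take the set of terms as domain, and interpret atomic formulas in a regular completion of this algebra in $\V$. By induction, the value of each formula is the image of its class.
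\end{proof}

\section*{Conclusion}

We have determined when existing joins and meets can be preserved together with the identities of a variety of lattices or of Heyting algebras. For lattices, the restriction to admissible joins in the constructions of \cite{BL,GvG} has a sharp counterpart: a completion which keeps all joins and meets may have to give up every non-trivial identity, even if the given lattice is distributive. For Heyting algebras, the varieties which admit regular completions are considerably more numerous than the three which are closed under MacNeille completions, and the additional completions are found by working on the dual space.

Two questions remain. First, we do not know whether the converse of Corollary~\ref{cor:predicate} holds. The joins used in Section~\ref{sec:obstructions} need not be definable by first-order formulas, so a further argument would be required. Second, only Lemma~\ref{lem:comb} uses the preservation of infinite meets. It would be interesting to know which further varieties of Heyting algebras have completions that preserve all existing joins.

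\end{document}
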